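\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\widetilde{\mathcal U}}
\newcommand{\MM}{\mathcal M}
\newcommand{\bM}{\mathbf M}
\newcommand{\bU}{\mathbf U}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\as}{\mathrm{as}}
\newcommand{\com}{\mathrm{com}}
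\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pt}{Pt}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Kur}{Kur}

\title[Derived moduli of $A_\infty$-structures]{Moduli of associative curves and derived moduli of $A_\infty$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polishchuk identified the moduli of pointed curves with an ample nonspecial marked divisor with a moduli space of $A_\infty$-structures, and asked for a description of the derived extension of the latter in terms of curves. We show that it classifies pointed curves whose derived structure sheaf is associative but not necessarily commutative. This holds over $\Z$, for all $g\ge 0$ and $n\ge 1$, and also for special divisors. The derived moduli stack of commutative curves maps to this stack, and the map is an equivalence exactly on the locus of smooth curves. We compute its cotangent complex. In characteristic zero we also compute the derived local rings at nodal curves, which have infinitely many nonzero homotopy groups.
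\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the derived version of the correspondence between pointed curves and $A_\infty$-algebras. This correspondence was found in genus one by Lekili and Perutz \cite{LPer} and was developed in \cite{P1}, \cite{LP} and \cite{P2}.

For $g\ge 0$ and $n\ge 1$, let $\UU_{g,n}$ be the stack over $\Z$ of reduced connected projective curves $C$ of arithmetic genus $g$ with distinct smooth points $p_1,\ldots,p_n$ and nonzero tangent vectors $v_i$ at them, such that $D=p_1+\ldots+p_n$ is ample. Let $\UU^{ns}_{g,n}$ be the open substack where $H^1(C,\OO_C(D))=0$. For a curve in $\UU^{ns}_{g,n}$ the $\Ext$-algebra of $\OO_C\oplus\OO_{p_1}\oplus\ldots\oplus\OO_{p_n}$ is an algebra $E_W$ depending only on a point $W$ of the Grassmannian $G(n-g,n)$. By \cite[Thm.~B]{P2}, the higher products on it give an isomorphism
$$\UU^{ns}_{g,n}\simeq \MM_\infty$$
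with the moduli space of minimal $A_\infty$-structures on the algebras $E_W$. There the base is $\Z[1/2]$ if $n\ge 2$ and $g\ge1$, it is $\Z[1/6]$ if $n=g=1$, and it is $\Z$ if $n\ge 2$ and $g=0$. In the introduction to \cite{P2}, Polishchuk points out that $\MM_\infty$ has a derived extension of the kind constructed in \cite{CK}, and asks what it means in terms of curves. We answer this question.

No definition of the derived extension is fixed in \cite{P2}. We use the following homotopy invariant one (see Remarks \ref{compare-rem} for a comparison). Let $R$ be a derived commutative ring. A \emph{pointed category} over $R$ is an $R$-linear $A_\infty$-category generated by objects $O,P_1,\ldots,P_n$, together with morphisms $a_i:O\to P_i$ and $b_i:P_i\to O[1]$, such that
\begin{equation}\tag{0.1}\label{pt-eq}
\begin{gathered}
\hom(O,P_i)=R\,a_i,\qquad \hom(P_i,O)=R\,b_i,\\
\hom(P_i,P_i)=R\,\mathrm{id}\oplus R\,a_ib_i,\qquad \hom(P_i,P_j)=0\ \text{ for } i\ne j.
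\end{gathered}
\end{equation}
Here the listed elements are required to be bases. The category has \emph{genus $g$} if the cone of $R\to\hom(O,O)$ is $H[-1]$, with $H$ projective of rank $g$. In this case it is \emph{nonspecial} if the products $b_ia_i$ generate $H$. It is \emph{ample} if every class in $\Ext^1(O,O)$ factors through a twisted complex on $P_1,\ldots,P_n$. We denote by $\bM_{g,n}(R)$ the space of ample pointed categories of genus $g$. Its nonspecial part $\bM^{ns}_{g,n}$ is the derived extension of $\MM_\infty$.

On the geometric side, an \emph{associative curve} over $R$ is a family in $\UU_{g,n}(\pi_0R)$ with a lift of its structure sheaf to a flat sheaf of associative (that is, $E_1$) algebras over $R$, and with lifts of the points and the tangent vectors (Definition \ref{curve-def}). Let $\bU^{\as}_{g,n}(R)$ be the space of associative curves. Finally, let $K=\prod_i R((t_i))$, and let $\fG(R)$ be the group of substitutions $t_i\mapsto t_i+c_{1i}t_i^2+\ldots$ with coefficients in $R$.

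\medskip
\noindent
{\bf Theorem A} (see Theorems \ref{all-thm} and \ref{main-thm}). {\it Let $g\ge 0$, $n\ge 1$, and let $R$ be any connective $E_\infty$-ring.

\noindent
(i) Passing to the category generated by the structure sheaves of the curve and of its marked points gives an equivalence, natural in $R$,
$$\bU^{\as}_{g,n}(R)\simeq\bM_{g,n}(R).$$
Curves with $H^1(C,\OO_C(D))=0$ correspond to nonspecial categories. On simplicial commutative rings this functor is a derived Artin stack with truncation $\UU_{g,n}$.

\noindent
(ii) The space of all pointed categories over $R$, with no condition on $\hom(O,O)$, is the homotopy quotient by $\fG(R)$ of the space of associative $R$-algebras $A$ equipped with a homomorphism $A\to K$.}

\medskip

For ordinary rings and nonspecial divisors, part (i) gives back \cite[Thm.~B]{P2}, which is not used in the proof. Part (ii) extends the description of $\UU^{ns}_{g,n}$ over $\mathbb Q$ via the Krichever map in \cite[Thm.~A(ii)]{P2} (see also \cite{P3}).

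The first guess for $\bM_{g,n}$ would be the derived moduli stack $\bU_{g,n}$ of commutative curves. The two are related by a morphism $\Phi:\bU_{g,n}\to\bM_{g,n}$, which forgets the commutativity. Our second result says exactly where this guess is correct. Let $f$ be the projection from the universal curve over $\UU_{g,n}$, and let $\om$ and $\Omega^2$ be the relative dualizing sheaf and the sheaf of relative K\"ahler $2$-forms. Let $F^\bullet$ be the Hochschild--Kostant--Rosenberg filtration on the sheaf of relative Hochschild chains.

\medskip
\noindent
{\bf Theorem B} (see Theorem \ref{compare-thm}). {\it (i) The restriction of the cotangent complex $L_\Phi$ to $\UU_{g,n}$ is $Rf_*(F^2\ot\om)$. There is an exact sequence
$$\pi_2\OO_{\bU_{g,n}}\to f_*(\Omega^2\ot\om)\to\pi_1\OO_{\bM_{g,n}}\to\pi_1\OO_{\bU_{g,n}}\to 0.$$
On the locus of local complete intersection curves, $\pi_1\OO_{\bM_{g,n}}\simeq f_*(\Omega^2\ot\om)$.

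\noindent
(ii) For a geometric point $x=(C,p_\bullet,v_\bullet)$ of any characteristic, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $C$ is smooth;
\item[(b)] $\Phi$ is an equivalence near $x$;
\item[(c)] $\pi_1\OO_{\bM_{g,n}}$ vanishes near $x$;
\item[(d)] the cotangent complex of $\bM_{g,n}$ is perfect near $x$.
\end{enumerate}}

\medskip

Unless $(g,n)=(0,1)$, every fiber of $\UU^{ns}_{g,n}\to G(n-g,n)$ contains a singular curve, namely the special curve $C_W$ of \cite[Sec.~1.1]{P2}. So the derived analog of \cite[Thm.~B]{P2} with commutative curves fails in all the cases considered there. For a node we can describe the additional derived structure completely.

\medskip
\noindent
{\bf Theorem C} (see Theorem \ref{local-thm}). {\it Let $k$ be an algebraically closed field of characteristic zero. Let $\Lambda$ be the complete local ring of a smooth chart of $\bM_{g,n}\ot k$ at a $k$-point lying over a curve $C$.

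\noindent
(i) $\Lambda$ is a power series ring over the completed tensor product of dg algebras $\Lambda_q$, where $q$ runs through the singular points of $C$ and $\Lambda_q$ depends only on the \'etale germ $(C,q)$.

\noindent
(ii) If $q$ is a node then $\Lambda_q$ is the graded commutative algebra $k[[w_1]][w_2,w_3,\ldots;c_1,c_2,\ldots]$, where $w_m$ and $c_m$ have homological degrees $2m-2$ and $2m-1$, with the differential
$$dw_m=\sum_{i+j=m}j\,c_iw_j,\qquad dc_m=\sum_{i+j=m}j\,c_ic_j .$$

\noindent
(iii) If $C$ has a node then $\pi_j\Lambda\ne0$ for $j=3r^2-2r$ and $j=3r^2$, for every $r\ge1$.}

\medskip

The proof in \cite{P2} compares the deformation theories at the fixed points of a contracting $\mathbb G_m$-action. We instead reconstruct the curve from the category. (A reconstruction using spherical twists appears, in a related setting, in \cite{P4}.) We show that the completion of any pointed category along $P_1,\ldots,P_n$ is the category of $n$ formal discs. The category is then glued from this completion and from its quotient by the $P_i$, and the gluing datum is a homomorphism $A\to K$. For an ample category over an ordinary ring this homomorphism is injective, so $A$ is commutative. Over a derived ring this argument fails, which is why associative curves appear.

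The completion and gluing constructions go back to Dwyer and Greenlees \cite{DG} and to Efimov \cite{E1}, \cite{E2}. The principle that deformations of categories of sheaves are related to associative deformations of the structure sheaf is well known, see \cite{LV}. The Hochschild cohomology groups of plane curves were computed in \cite{FK}, and the formality statement behind Theorem C(ii) is close to the results of \cite{BK} on gentle algebras. Theorem C(iii) rests on Goncharova's theorem \cite{Go}, and the implication (d)$\Rightarrow$(a) in Theorem B rests on a theorem of Avramov and Iyengar \cite{AI}.

In Section \ref{curves-sec} we define associative curves and establish the Krichever correspondence for them. Section \ref{ainf-sec} deals with pointed categories. We study completion in Section \ref{compl-sec} and gluing in Section \ref{glue-sec}, and finish the proof of Theorem A in Section \ref{main-sec}. Theorems B and C are proved in Sections \ref{cot-sec} and \ref{local-sec}.

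\medskip
\noindent
{\it Conventions.} We use the language of \cite{HA}. In particular, tensor products, limits and quotients of modules are derived. Unless stated otherwise, $R$ is a connective $E_\infty$-ring, $R_0=\pi_0R$, an algebra is an $E_1$-algebra over $R$, and modules are right modules. An $R$-module $M$ is flat if $\pi_0M$ is flat over $R_0$ and $\pi_*M=\pi_0M\ot_{R_0}\pi_*R$. We write $K_+=\prod_iR[[t_i]]$ and $t=(t_1,\ldots,t_n)$. We often use Ore localization \cite[Sec.~7.2.3]{HA} in the following form.

\smallskip
\noindent
(Loc) Let $A$ be a flat algebra with $\pi_0A$ commutative, so that $\pi_0A$ is central in $\pi_*A$. For a multiplicative set $\Sigma\subset\pi_0A$ there is a homomorphism $A\to A[\Sigma^{-1}]$ with $\pi_*A[\Sigma^{-1}]=\Sigma^{-1}\pi_*A$. For any algebra $A'$, the space $\Map(A[\Sigma^{-1}],A')$ is the union of those components of $\Map(A,A')$ in which $\Sigma$ becomes invertible.

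\section{Moduli of associative curves}\label{curves-sec}

\subsection{Moduli spaces}\label{def-sec}

Let $(C,p_\bullet,v_\bullet)\in\UU_{g,n}(R_0)$. We call an open subset of $C$ \emph{basic} if it is the nonvanishing locus $C_s$ of some $s\in H^0(C,\OO_C(mD))$, $m\ge1$. Basic sets are affine and form a base closed under intersections. An inclusion of basic sets is a principal localization. The set $U=C\setminus D$ is basic. Since $\OO_C(D)$ is ample and is trivial on $p_i$, basic sets are cofinal among the neighborhoods of $p_i$.

A \emph{structure sheaf over $R$} is a sheaf of algebras $\OO$ on $C$ such that $\OO(V)$ is flat for basic $V$, together with isomorphisms of $R_0$-algebras $\pi_0\OO(V)\simeq\OO_C(V)$ natural in $V$. Any functor on basic sets with these properties extends uniquely to a sheaf. Indeed, its homotopy groups $\OO_C\ot\pi_jR$ are quasi-coherent, so it satisfies descent for finite coverings of a basic set by basic sets.

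For basic $V$, let $P_i(V)$ be the localization of $R$ corresponding to the principal open set $p_i^{-1}(V)\subset\Spec R_0$. Set
$$\KK_+(V)=\prod_iP_i(V)[[t_i]],\qquad \KK(V)=\prod_iP_i(V)((t_i)).$$
Then $P_i$, $\KK_+$ and $\KK$ are sheaves of algebras with global sections $R$, $K_+$ and $K$.

Given a structure sheaf $\OO$, let $B_i$ be the colimit of $\OO(V)$ over the neighborhoods $V$ of $p_i$. It has the following property, where $\tau_i$ is an equation of $p_i$:
\begin{equation}\label{B-eq}
\begin{gathered}
\text{$B_i$ is flat, $\pi_0B_i$ is commutative, and}\\
\text{$\tau_i\in\pi_0B_i$ is a nonzerodivisor with $\pi_0B_i/(\tau_i)=R_0$.}
\end{gathered}
\end{equation}
Suppose that $\eps_i:\OO\to P_i$ is a homomorphism lifting the evaluation at $p_i$. Then the $\OO$-module $P_i$ is the cofiber of $\tau_i:\OO\to\OO$ near $p_i$ and vanishes away from $p_i$. Hence $\hom_\OO(P_i,\OO[1])=\hom_{B_i}(R,B_i[1])$ is a free $R$-module of rank one. Its $\pi_0$ is the module $\Ext^1(\OO_{p_i},\OO_C)$ of tangent vectors at $p_i$.

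\begin{defi}\label{curve-def}
(i) An \emph{associative curve} over $R$ consists of $(C,p_\bullet,v_\bullet)\in\UU_{g,n}(R_0)$, a structure sheaf $\OO$ over $R$, homomorphisms $\eps_i:\OO\to P_i$ lifting the evaluations, and morphisms of modules $b_i:P_i\to\OO[1]$ in the classes $v_i$. We denote the space of such data by $\bU^{\as}_{g,n}(R)$.

\noindent
(ii) A \emph{chart} is a homomorphism $\varphi:\OO\to\KK_+$ which on $\pi_0$ is the Taylor expansion with respect to some formal parameters at the points $p_i$. We denote the space of data $(C,p_\bullet,\OO,\varphi)$ by $\bU^{(\infty)}_{g,n}(R)$.
\end{defi}

For a map $R\to R'$ we change the base of $C$ and localize the algebras $\OO(V)\ot_RR'$ by (Loc). This makes $\bU^{\as}_{g,n}$ a functor. If $R$ is an ordinary ring then flat modules are discrete, so $\bU^{\as}_{g,n}(R)=\UU_{g,n}(R)$.

By (Loc), giving $\eps_i$ is the same as giving a homomorphism $B_i\to R$ which kills $\tau_i$ on $\pi_0$. Similarly, a chart is the same as a collection of homomorphisms $\varphi_i:B_i\to R[[t_i]]$ such that $\varphi_i(\tau_i)$ generates the ideal $t_iR_0[[t_i]]$.

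\subsection{The Krichever map}

For a homomorphism of algebras $A\to K$, let $H[-1]$ be the cofiber of $R\to A\times_KK_+$. Then there is a fiber sequence
\begin{equation}\label{H-eq}
A/R\to K/K_+\to H .
\end{equation}

\begin{defi}
A \emph{Krichever datum} of genus $g$ is a homomorphism $A\to K$ such that $A$ is connective and $H$ is projective of rank $g$.
\end{defi}

For a Krichever datum the second map in \eqref{H-eq} is surjective on $\pi_0$, so the sequence splits. Since $K/K_+$ is a free $R$-module, $A/R$ and $A$ are projective. It also follows that $A_0=\pi_0A$ embeds into $\pi_0K$, with
\begin{equation}\label{ASG-eq}
A_0\cap\pi_0K_+=R_0,\qquad \pi_0K/(A_0+\pi_0K_+)\ \text{ projective of rank } g.
\end{equation}
In particular, $A_0$ is commutative. The next lemma is the classical Krichever correspondence (cf.\ \cite{SW}, \cite{MP}, \cite{P3}). We give a proof because we need it over an arbitrary ring.

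\begin{lem}\label{classical-lem}
Let $R$ be an ordinary ring. Then $(C,p_\bullet,t_\bullet)\mapsto\OO_C(U)\subset K$ is an equivalence from $\bU^{(\infty)}_{g,n}(R)$ to the set of subalgebras of $K$ satisfying \eqref{ASG-eq}.
\end{lem}

\begin{proof}
For a curve we have an exact sequence
$$0\to R\to\OO_C(U)\to K/K_+\to H^1(C,\OO_C)\to0,$$
which gives \eqref{ASG-eq}. Since $D$ is ample, $C$ is recovered from the graded ring with components $H^0(C,\OO_C(lD))=\OO_C(U)\cap t^{-l}K_+$.

Conversely, let $A\subset K$ satisfy \eqref{ASG-eq}, and set $A_{\le l}=A\cap t^{-l}K_+$. Choose $m\ge1$ such that $t^{1-m}K_+$ surjects onto $H=K/(A+K_+)$. For $l'\ge l\ge m-1$ the module $A_{\le l}$ is finitely generated projective, its formation commutes with base change, and $A_{\le l'}/A_{\le l}=t^{-l'}K_+/t^{-l}K_+$. Let $S=\bigoplus_{j\ge0}A_{\le jm}$. Let $T\in S_1$ be the element $1$, and let $h\in S_1$ be an element with leading term $t^{-m}$. Division by $h^j$ gives isomorphisms
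\begin{equation}\label{S-eq}
S_j/T^lS_{j-l}\simeq K_+/t^{lm}K_+\qquad (j>l).
\end{equation}
The case $l=1$ shows that the Koszul complex $0\to S_{j-2}\to S_{j-1}^{\oplus2}\to S_j\to0$ of $(T,h)$ is exact for $j\ge3$. So $S$ is a finitely presented $R[T,h]$-module, and $C=\Proj S$ is flat, projective and finitely presented over $R$.

The open set $T\ne0$ is $\Spec A$. By \eqref{S-eq}, the completion of $C$ along $T=0$ is the formal spectrum of $K_+$. This gives disjoint sections $p_i$ with formal parameters $t_i$, along which $C$ is smooth. The divisor $T=0$ is $mD$, so $D$ is ample. The construction commutes with base change. Over a field, $A\subset K$ is reduced, so $C$ is a reduced curve, and \eqref{ASG-eq} gives $h^0(\OO_C)=1$ and $h^1(\OO_C)=g$. The two constructions are mutually inverse.
\end{proof}

\begin{prop}\label{krich-prop}
For any $R$, a chart induces a homomorphism $\OO(U)\to K$ such that $\Gamma(C,\OO)\simeq\OO(U)\times_KK_+$. This defines an equivalence from $\bU^{(\infty)}_{g,n}(R)$ to the space of Krichever data of genus $g$.
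\end{prop}

\begin{proof}
Both spaces map to the set described in Lemma \ref{classical-lem} for the ring $R_0$, so we can fix $(C,p_\bullet,t_\bullet)$. Consider cartesian squares of presheaves of algebras on basic sets
$$\begin{CD}\OO@>>>\cA\\ @V{\varphi}VV @VVV\\ \KK_+@>>>\KK\end{CD}$$
with the given bottom row and with $\OO$ and $\cA$ flat. Let $Z$ be the space of such squares together with an identification of $\pi_0$ with the classical square, in which $\pi_0\cA(V)=\OO_C(V\cap U)$. We will show that $Z$ is equivalent to both fibers.

Suppose that $(\OO,\varphi)$ is given. Then $\cA(V)$ has to be the localization $\OO(V\cap U)$ of $\OO(V)$, and by (Loc) the square can be completed in a unique way. It is automatically cartesian. Indeed, the cofibers of its rows are flat, and on $\pi_0$ both are the module of polar parts along $D\cap V$, because $V$ is affine. So $Z$ is the space of pairs $(\OO,\varphi)$.

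For a point of $Z$, the maps $\cA(V)\to\cA(V\cap U)$ are equivalences. So the algebra $A$ of global sections of $\cA$ is $\cA(U)=\OO(U)$. Taking global sections of the square, we get $A\to K$ with $A\times_KK_+=\Gamma(C,\OO)$. The module $H$ in \eqref{H-eq} is connective and $H\ot_RR_0=H^1(C,\OO_C)$. Hence $H$ is projective of rank $g$, and $A\to K$ is a Krichever datum.

Conversely, suppose that a Krichever datum $A\to K$ is given. For $V=C_s$ the algebra $\cA(V)$ has to be $A[s^{-1}]$. Since $s$ is invertible in $\pi_0\KK(V)$, the map $A\to K$ extends uniquely to $\cA\to\KK$ by (Loc). Then $\OO$ has to be the fiber product, so as a module $\OO(V)$ is the fiber of $\cA(V)\to\KK(V)/\KK_+(V)$. This is a map of flat modules, and on $\pi_0$ it is surjective with kernel $\OO_C(V)$. Hence $\OO(V)$ is flat and $\pi_0\OO(V)=\OO_C(V)$. Thus the space of points of $Z$ over the given datum is contractible.
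\end{proof}

\section{Derived $A_\infty$-moduli}\label{ainf-sec}

\subsection{Pointed categories}

From now on, categories are small idempotent complete stable $R$-linear $\infty$-categories.

\begin{defi}
A \emph{pointed category} is a category $\CC$ with objects $O,P_1,\ldots,P_n$ generating it as a thick subcategory, and with morphisms $a_i$, $b_i$ satisfying \eqref{pt-eq}. A morphism of pointed categories is an exact $R$-linear functor together with identifications of these objects and morphisms. We denote the resulting $\infty$-category by $\Pt_n(R)$.
\end{defi}

The functor $A\mapsto(\Perf A,A)$ identifies the $\infty$-category $\Alg_R$ of algebras with that of categories with a chosen generator \cite[Sec.~4.8.5]{HA}. Let $R[Q_n]$ be the path algebra of the graded quiver with arrows $a_i$, $b_i$. Then $\Pt_n(R)$ is also a full subcategory of the $\infty$-category of homomorphisms $R[Q_n]\to E$. Here $E=\End(O\oplus P_1\oplus\ldots\oplus P_n)$.

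\begin{ex}\label{framing-ex}
Let $B=\prod_iB_i$, where the pairs $(B_i,\tau_i)$ satisfy \eqref{B-eq}. A \emph{framing} of $B$ consists of homomorphisms $\eps_i:B_i\to R$ killing $\tau_i$ on $\pi_0$, together with basis elements $b_i$ of $\hom_{B_i}(R,B_i[1])$. Put $O=B$, let $P_i$ be $R$ with the action given by $\eps_i$, and let $a_i$ be the projection. Since $P_i$ is the cofiber of $\tau_i:B_i\to B_i$, this makes $\Perf B$ a pointed category.

For $B_i=R[t_i]$ or $R[[t_i]]$ there is a standard framing, in which $b_i$ is the boundary map of the cofiber of $t_i$. We denote the two resulting pointed categories by $\DD_0$ and $\DD$. Thus $\DD=\Perf K_+$.
\end{ex}

For a pointed category $\CC$, let $\TT\subset\CC$ be the thick subcategory generated by the $P_i$. Let $\Gamma:\Ind\CC\to\Ind\TT$ be the right adjoint of the inclusion. It preserves colimits, hence is $R$-linear. Let $A(\CC)$ be the endomorphism algebra of $O$ in the Verdier quotient $\CC/\TT$. The idempotent completion of $\CC/\TT$ is $\Perf A(\CC)$, and there is a fiber sequence
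\begin{equation}\label{Verdier-eq}
\hom(O,\Gamma O)\to\End(O)\to A(\CC).
\end{equation}
For example, $A(\DD)=K$.

\begin{lem}\label{formal-lem}
A morphism $\phi:\CC\to\CC'$ in $\Pt_n(R)$ restricts to an equivalence $\TT\simeq\TT'$ and commutes with $\Gamma$. It induces an equivalence
$$\End_\CC(O)\simeq A(\CC)\times_{A(\CC')}\End_{\CC'}(O).$$
\end{lem}

\begin{proof}
The functor $\phi$ preserves the bases in \eqref{pt-eq}. Hence it is an equivalence on $\hom(X,Y)$ whenever $X$ or $Y$ lies in $\TT$. This gives the first assertion. The natural map $\phi\Gamma X\to\Gamma\phi X$ is a map in $\Ind\TT'$ which becomes an equivalence after applying $\hom(P_i,-)$, so it is an equivalence. Finally, $\phi$ is an equivalence on $\hom(O,Y)$ for $Y\in\Ind\TT$, and so it induces an equivalence on the first terms of \eqref{Verdier-eq}.
\end{proof}

\subsection{Completion along the marked objects}\label{compl-sec}

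We define $\fG(R)$ to be $\Aut(\DD)$. At the end of this section we will see that this is the group of substitutions from the Introduction.

\begin{prop}\label{torsor-prop}
For every pointed category $\CC$, the space $\Map(\CC,\DD)$ is a nonempty torsor under $\fG(R)$. In particular, every morphism $\CC\to\CC'$ induces an equivalence $\Map(\CC',\DD)\simeq\Map(\CC,\DD)$.
\end{prop}

\begin{proof}
Let $\wh\CC\subset\Ind\TT$ be the thick subcategory generated by $\Gamma O$ and the $P_i$, with the morphisms $\Gamma a_i$ and $\Gamma b_i$. The category $\Ind\TT$ is the product of the categories of modules over the algebras $\End(P_i)$. Accordingly, $\Gamma O=\bigoplus_iN_i$. In the first two steps we fix $i$ and drop it from the notation. We put $B=\End(N)$.

\smallskip
\noindent
{\bf Step 1}. There is a cofiber sequence
\begin{equation}\label{t-eq}
N\xrightarrow{t}N\xrightarrow{a}P\xrightarrow{b}N[1].
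\end{equation}

The $\End(P)$-module corresponding to $N[1]$ is $\hom(P,O[1])\simeq R$. It is therefore given by an augmentation of $\End(P)$, and the augmentation ideal is equivalent to $R[-1]$. The skeletal filtration of the bar construction for $R\ot_{\End(P)}R$ has graded pieces $(R[-1])^{\ot m}[m]\simeq R$. Hence this is a free $R$-module, and its dual $B$ is connective. In particular, $ba:N\to N[1]$ is null-homotopic. A null-homotopy gives a map from the cofiber of $a$ to $N[1]$. The functor $\hom(P,-)$ takes $N\to P\to N[1]$ to the split exact sequence
$$R\,b\to R\,\mathrm{id}\oplus R\,ab\to (R\,b)[1].$$
So this map is an equivalence, and rotating the triangle we get \eqref{t-eq}.

\smallskip
\noindent
{\bf Step 2}. For any sequence \eqref{t-eq} one has $\pi_*B=(\pi_*R)[[t]]$ and $\hom(N,P)=R\,a$.

By the same split sequence, $t$ acts by zero on $\pi_*\hom(P,N)$. Hence the colimit of $N\xrightarrow{t}N\xrightarrow{t}\ldots$ is zero. Applying $\hom(-,N)$, we get $B=\lim_mB/Bt^m$. Applying $\hom(-,N)$ to \eqref{t-eq}, we get $B/Bt\simeq\hom(P,N[1])$, where $1$ goes to $\pm b$. So $R\to B/Bt$ is an equivalence. The algebra $R[t]$ is free, so $t$ defines a homomorphism $R[t]\to B$. By induction it gives equivalences $R[t]/t^m\simeq B/Bt^m$, and these commute with the left multiplication by $t$. This gives the description of the ring $\pi_*B$. Then $\hom(N,P)=B/tB$ is free on $a$.

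\smallskip
\noindent
{\bf Step 3}. By Step 2, $\wh\CC$ is a pointed category, and $\Gamma$ is a morphism $\eta_\CC:\CC\to\wh\CC$. By Lemma \ref{formal-lem}, the construction $\CC\mapsto\wh\CC$ is a functor which takes all morphisms to equivalences, and $\eta$ is a natural transformation. The morphism $\eta_{\wh\CC}$ is an equivalence, because $\wh\CC$ is a full subcategory of $\Ind\TT$. So this functor is a localization \cite[Prop.~5.2.7.4]{HTT}.

The category $\DD$ is local. Indeed, for $\DD$ we can take for \eqref{t-eq} the image of the standard sequence, and then Step 2 shows that $R[[t_i]]\to\End(N_i)$ is an equivalence. Hence $\Map(\CC,\DD)=\Map(\wh\CC,\DD)$, and this space consists of equivalences.

It remains to see that the space is nonempty. The homomorphisms $R[t_i]\to\End(N_i)$ and the sequences \eqref{t-eq} define a morphism $\DD_0\to\wh\CC$. There is also a morphism $\DD_0\to\DD$. Therefore $\wh\CC\simeq\wh{\DD_0}\simeq\DD$.
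\end{proof}

For $B$ as in Example \ref{framing-ex}, we call a \emph{chart} of $B$ a collection of homomorphisms $\varphi_i:B_i\to R[[t_i]]$ such that $\varphi_i(\tau_i)$ generates $t_iR_0[[t_i]]$.

\begin{lem}\label{chart-lem}
The space of pairs consisting of a framing of $B$ and a morphism $\Perf B\to\DD$ is equivalent to the space of charts of $B$.
\end{lem}

\begin{proof}
A morphism consists of a homomorphism $\varphi:B\to K_+$, equivalences $\varphi^*P_i\simeq P_i$ compatible with $a_i$, and homotopies $\varphi^*b_i\simeq b_i$. The existence of the equivalences implies that $\varphi(1,\ldots,\tau_i,\ldots,1)$ generates the same ideal of $\pi_0K_+$ as $(1,\ldots,t_i,\ldots,1)$. For $j\ne i$, the image of the $j$th idempotent of $B$ in $R_0[[t_i]]$ is then divisible by $t_i$, so it is zero. By (Loc), $\varphi$ is a product of homomorphisms $\varphi_i$, and they form a chart.

Now fix a chart. We have to show that the remaining data form a contractible space. A homomorphism $B\to R$ is the same as a $B$-module $P$ with a map $B\to P$ such that $R\to P$ is an equivalence. By adjunction, a map $\varphi^*P_i\to P_i$ compatible with $a_i$ is a map $P_i\to\varphi_*P_i$ under $B$, and any such map is an equivalence. So the space of choices of $\eps_i$ together with this map is contractible. Its point is given by $\eps_i=\varphi_i|_{t_i=0}$. For this choice $\varphi^*P_i$ is the cofiber of $\varphi_i(\tau_i)$, so the map $\varphi^*P_i\to P_i$ is an equivalence. Then $\varphi^*$ is an equivalence on $\hom(P_i,O[1])$. Hence the space of choices of $b_i$ together with the homotopy is also contractible.
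\end{proof}

By Proposition \ref{torsor-prop}, $\fG(R)=\Map(\DD_0,\DD)$. By the lemma, this is the space of charts of the product of the free algebras $R[t_i]$ with an identification of the induced framing with the standard one. The framing records the constant and the linear terms of the image of $t_i$. So $\fG(R)$ is the space of substitutions $t_i\mapsto t_i+c_{1i}t_i^2+\ldots$, as claimed.

\subsection{Gluing}\label{glue-sec}

\begin{thm}\label{all-thm}
The functor $\CC\mapsto A(\CC)$ is an equivalence
$$\Pt_n(R)_{/\DD}\simeq(\Alg_R)_{/K}.$$
The space of pointed categories over $R$ is the homotopy quotient by $\fG(R)$ of the space of algebras over $K$.
\end{thm}

\begin{proof}
Given $A\to K$, consider the category $\Perf A\times_{\Perf K}\DD$. It contains the objects $O=(A,O)$ and $P_i=(0,P_i)$. Let $\CC(A)$ be the thick subcategory they generate. The projection to $\DD$ is an equivalence on all morphisms from or to $P_i$. So $a_i$ and $b_i$ lift uniquely, and $\CC(A)$ is a pointed category over $\DD$ with $\End(O)=A\times_KK_+$.

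For $\CC$ over $\DD$ there is a natural morphism $\CC\to\CC(A(\CC))$. It is an equivalence on $\End(O)$ by Lemma \ref{formal-lem}, and on the other morphisms between the generators by \eqref{pt-eq}. So it is an equivalence.

In the other direction, the projection $\CC(A)\to\Perf A$ kills $\TT$. It therefore induces a natural homomorphism $\alpha:A(\CC(A))\to A$ over $K$. In the sequence
$$\End(O)\to A(\CC(A))\times_KK_+\to A\times_KK_+$$
the composition is an equivalence by construction, and the first map is one by Lemma \ref{formal-lem}. The fiber of the second map is the fiber of $\alpha$. Hence $\alpha$ is an equivalence.

The last assertion follows from the first one and Proposition \ref{torsor-prop}.
\end{proof}

\begin{lem}\label{ample-lem}
Let $\CC$ be a pointed category of genus $g$ over $\DD$. Then $\CC$ is ample if and only if $A(\CC)\to K$ is a Krichever datum. Ampleness can be checked over the residue fields of $R_0$, and it is an open condition.
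\end{lem}

\begin{proof}
Put $A=A(\CC)$. Since $\End(O)=A\times_KK_+$, the module $H$ in \eqref{H-eq} is the one from the definition of the genus. Hence $\pi_jA=0$ for $j<-1$, and $\Ext^1(O,O)=\pi_0H$ surjects onto $\pi_{-1}A$. The kernel consists of the classes that factor through $\TT$. So $\CC$ is ample if and only if $\pi_{-1}A=0$. This is a finitely generated $R_0$-module. Its formation commutes with base change, since that of $A$ does.
\end{proof}

\subsection{$A_\infty$-structures of associative curves}\label{main-sec}

For an associative curve $X$, let $\CC(X)$ be the thick subcategory of sheaves of $\OO$-modules generated by $O=\OO$ and the $P_i$. We equip it with the morphisms $a_i=\eps_i$ and $b_i$. Morphisms from or to $P_i$ can be computed over $B_i$. So $\CC(X)$ is a pointed category, and passing to the colimit over the neighborhoods of the $p_i$ gives a morphism
\begin{equation}\label{stalk-eq}
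\CC(X)\to\Perf B,\qquad B=\prod_iB_i.
\end{equation}
The algebra $\End(O)=\Gamma(C,\OO)$ is a finite \v Cech limit of algebras $\OO(V)$. Hence the formation of $\CC(X)$ commutes with base change.

\begin{thm}\label{main-thm}
(i) The map $X\mapsto\CC(X)$ is an equivalence $\bU^{\as}_{g,n}(R)\simeq\bM_{g,n}(R)$. It commutes with the rescalings of the $b_i$. The category $\CC(X)$ is nonspecial if and only if $H^1(C,\OO_C(D))=0$.

\noindent
(ii) The restriction of $\bM_{g,n}$ to simplicial commutative rings is a derived Artin stack with truncation $\UU_{g,n}$.
\end{thm}

\begin{proof}
(i) Consider the space of pairs consisting of an associative curve $X$ and a morphism $\CC(X)\to\DD$. By Proposition \ref{torsor-prop} applied to \eqref{stalk-eq}, such a morphism is the same as a morphism $\Perf B\to\DD$. The data $(\eps_\bullet,b_\bullet)$ in $X$ are the same as a framing of $B$. So by Lemma \ref{chart-lem}, this space of pairs is $\bU^{(\infty)}_{g,n}(R)$. In other words, we have a cartesian square
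$$\begin{CD}
\bU^{(\infty)}_{g,n}(R)@>>>(\Pt_n(R)_{/\DD})^{\simeq}\\
@VVV @VVV\\
\bU^{\as}_{g,n}(R)@>>>\Pt_n(R)^{\simeq},
\end{CD}$$
where the superscript denotes the space of objects.

Restriction to $U$ kills the $P_i$, so it gives a homomorphism $A(\CC(X))\to\OO(U)$ over $K$. After applying $-\times_KK_+$ both sides become $\Gamma(C,\OO)$, by Lemma \ref{formal-lem} and Proposition \ref{krich-prop}. Hence this homomorphism is an equivalence. Thus Theorem \ref{all-thm} identifies the top arrow with the map of Proposition \ref{krich-prop}. By that proposition and Lemma \ref{ample-lem}, the top arrow is an equivalence onto the preimage of $\bM_{g,n}(R)$. The right arrow is surjective on $\pi_0$ by Proposition \ref{torsor-prop}. So the bottom arrow is an equivalence onto $\bM_{g,n}(R)$.

The compatibility with rescalings is clear. Up to a sign, $b_ia_i\in\pi_0H=H^1(C,\OO_C)$ is the image of $v_i$ under the connecting map $H^0(\OO_C(D)/\OO_C)\to H^1(\OO_C)$. The cokernel of this map is $H^1(\OO_C(D))$, which gives the last assertion.

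\smallskip
(ii) We use Lurie's criterion \cite[Thm.~C.0.9]{TV}: a derived stack is Artin if its truncation is Artin, it is nilcomplete and infinitesimally cohesive, and it has a cotangent complex. By (i), the truncation is $\UU_{g,n}$, which is an Artin stack locally of finite type over $\Z$.

A point of $\bM_{g,n}(R)$ is an algebra $E$ in $\Perf R$ with a homomorphism $R[Q_n]\to E$, subject to open conditions that can be checked over residue fields (Lemma \ref{ample-lem}). The functor $R\mapsto\Perf R$, with values in symmetric monoidal $\infty$-categories, satisfies \'etale descent and is nilcomplete and infinitesimally cohesive \cite[Sec.~16.2, 19.2]{SAG}. Hence $\bM_{g,n}$ has the same properties.

Let $M$ be a connective $R$-module. By cohesiveness, the space of lifts of $E$ to $R\oplus M$ is the space of automorphisms of the constant lift to $R\oplus M[1]$. This is the space of derivations $E\to E\ot M[1]$ relative to $R[Q_n]$. Put $E^e=E\ot_RE^{op}$, and let $\Omega$ be the fiber of $E\ot_{R[Q_n]}E\to E$. Since $E$ is perfect over $R$, the space of derivations is
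$$\Map_{E^e}(\Omega,E\ot M[1])=\Map_R\bigl((E^\vee\ot_{E^e}\Omega)[-1],M\bigr).$$
The module $E^\vee\ot_{E^e}\Omega$ is compatible with base change. It remains to see that it is bounded below. Let $S=R^{n+1}$ be the span of the vertices of $Q_n$, and let $V$ be the span of the arrows. Then $\Omega$ is the cofiber of a map from $E\ot_SV\ot_SE$ to the fiber of $E\ot_SE\to E$. The modules $E^\vee$, $V[1]$ and $(E/S)[1]$ are connective. So the normalized bar resolution over $S$ shows that $E^\vee\ot_{E^e}\Omega[1]$ is connective.
\end{proof}

This completes the proof of Theorem A.

\begin{rems}\label{compare-rem}
1. The surjection $R^n\to H$ given by the $b_ia_i$ defines a map $\bM^{ns}_{g,n}\to G(n-g,n)$. Let $R$ be an ordinary ring. A point of the fiber over $W$ is a dg algebra over $R^{n+1}$ whose cohomology is identified with the algebra $E_W$ of \cite{P2}, since $E_W$ is generated by the $a_i$ and $b_i$. As $E_W$ is projective over $R$, homological perturbation identifies $\pi_0$ of this fiber with the set of gauge equivalence classes of minimal $A_\infty$-structures on $E_W$. In this way Theorem \ref{main-thm} contains \cite[Thm.~B]{P2}. Under the assumptions of \cite[Thm.~A(i)]{P2}, the stack $\bM^{ns}_{g,n}$ is a derived scheme affine over $G(n-g,n)$, because this holds for its truncation.

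\noindent
2. At the trivial $A_\infty$-structure on $E_W$ over a field $k$, the complex of derivations in the proof above splits by internal degree. In negative degrees it is the normalized Hochschild complex over $S$. There are no cochains with at least one input in positive degrees. In degree zero the complex reduces to $\End(H)\to\Hom(k^n,H)$. So the tangent complex is
$$T_WG(n-g,n)\oplus CH^*(E_W)_{<0}[2].$$
Its $H^0$ and $H^1$ are the tangent and obstruction spaces used in \cite[Sec.~2.3]{P2}.
\end{rems}

\section{Comparison with commutative curves}

From now on rings are simplicial commutative, and we omit the indices $g,n$. Let $\bU$ be the usual derived moduli stack of curves. It is defined as in Definition \ref{curve-def}(i), with simplicial commutative algebras in place of associative ones. It is a standard fact that $\bU$ is a derived Artin stack with truncation $\UU$ (cf.\ \cite[Sec.~19.4]{SAG}). Forgetting the commutativity gives the morphism
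$$\Phi:\bU\to\bU^{\as}\simeq\bM,$$
which is an isomorphism on truncations.

\subsection{Cotangent complexes}\label{cot-sec}

Let $R$ be an ordinary Noetherian ring, and let $B$ be a commutative $R$-algebra. Commutative derivations from $B$ to $B$-modules are corepresented by the cotangent complex $L^{\com}=L_{B/R}$. Associative derivations to the same modules are corepresented by
$$L^{\as}=I\ot_{B\ot_R B}B,$$
where $I$ is the fiber of $B\ot_RB\to B$. Thus $\Ext^j_B(L^{\as},N)=HH^{j+1}(B,N)$ for a discrete module $N$ and $j\ge1$.

The Hochschild complex $B\ot_{B\ot_RB}B$ has the Hochschild--Kostant--Rosenberg filtration $F^\bullet$ \cite[Sec.~2.2]{BMS}. It is obtained from the Postnikov filtration for polynomial algebras by passing to simplicial resolutions. The term $F^j$ is $j$-connective, and $F^j/F^{j+1}=(\bigwedge^jL^{\com})[j]$. We have $L^{\as}=F^1[-1]$. For a polynomial algebra, the natural map $L^{\as}\to L^{\com}$ is the projection to $\pi_0=I/I^2$. Passing to resolutions, we get in general a triangle
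\begin{equation}\label{HKR-eq}
L^{\as}\to L^{\com}\to F^2,\qquad \pi_2F^2=\Omega^2_{B/R}.
\end{equation}
By the description of the graded pieces, these complexes are compatible with \'etale localization. So they make sense on a family of curves $f:C\to\Spec R$, where they have coherent homotopy sheaves. On the smooth locus $L^{\com}$ is a line bundle, so $F^2$ vanishes there.

\begin{prop}\label{cot-prop}
For $x=(C,p_\bullet,v_\bullet)\in\UU(R)$ there is a morphism of triangles, natural in $x$,
$$\begin{CD}
Rf_*(L^{\as}\ot\om)@>>>x^*L_{\bM}@>>>R^{2n}\\
@VVV @VVV @|\\
Rf_*(L^{\com}\ot\om)@>>>x^*L_{\bU}@>>>R^{2n}.
\end{CD}$$
In particular, $\bM$ and $\bU$ are locally almost of finite presentation over $\Z$.
\end{prop}

\begin{proof}
We treat the two cases together, writing $L^*$ for $L^{\as}$ or $L^{\com}$, and $L$ for $L_\bM$ or $L_\bU$. Let $M$ be a connective $R$-module. Then $\Map(x^*L,M)$ is the space of automorphisms of the constant deformation of $x$ over $R\oplus M[1]$.

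The automorphisms of the constant deformation of the structure sheaf form the space of derivations $\Map(L^*,f^*M[1])$. This group acts on the space of lifts of $(\eps_\bullet,b_\bullet)$, and $\Map(x^*L,M)$ is the stabilizer of the constant lift. The lifts of $\eps_i$ form the space $\Map(p_i^*L^*,M[1])$. For each of them the lifts of $b_i$ form a torsor under $\Map(R,M[1])$. Since $p_i^*L^{\as}=p_i^*L^{\com}\simeq R$, the space of lifts is the same in both cases. As a functor of $M[1]$ it is corepresented by an extension of $R^n$ by $R^n$, which we denote by $R^{2n}$. We obtain compatible fiber sequences
$$\Map(x^*L,M)\to\Map(L^*,f^*M[1])\to\Map(R^{2n},M[1]).$$
The morphism $f$ is proper and flat with Cohen--Macaulay fibers. By Grothendieck duality, the left adjoint of $f^*$ is $Rf_*(-\ot\om)[1]$. This gives the triangles. They show that $x^*L$ has finitely generated homotopy groups. Since $\UU$ is locally of finite type, the last assertion follows.
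\end{proof}

Now let $R=k$ be an algebraically closed field, and let $T_x$ be the tangent complex of $\bM$ or of $\bU$. Dualizing, we get a triangle $k^{2n}\to T_x\to R\Hom(L^*,\OO_C)[1]$. For $j\ge1$ the sheaves $\mathcal Ext^j(L^*,\OO_C)$ are supported at the singular points of $C$, and coherent sheaves on $C$ have no $H^2$. Hence the natural map
\begin{equation}\label{local-eq}
H^i(T_x)\to\bigoplus_{q\in\operatorname{Sing}C}\mathcal Ext^{i+1}(L^*,\OO_C)_q
\end{equation}
is surjective for $i=0$ and bijective for $i\ge1$.

\begin{lem}\label{noncomm-lem}
If $C$ is singular then $H^1(T_x\bU)\to H^1(T_x\bM)$ is not surjective.
\end{lem}

\begin{proof}
Let $B=\OO_C(U)$, and let $\mathcal Q$ be its total ring of fractions. The curve is generically smooth, so $\Ext^j_B(L^*,\mathcal Q)=0$ for $j\ge1$. By \eqref{local-eq},
$$H^1(T_x)=\Ext^2_B(L^*,B)=\Ext^1_B(L^*,\mathcal Q/B).$$
This is the group of square-zero extensions of $B$ by $\mathcal Q/B$, commutative for $\bU$ and associative for $\bM$. So it suffices to find a noncommutative extension.

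Let $q$ be a singular point. It has two linearly independent tangent vectors $\partial_1,\partial_2:B\to k$. The module $\mathcal Q/B$ is torsion and has nonzero localization at $q$, so it contains an element $z\ne0$ killed by the maximal ideal of $q$. Then $(a,b)\mapsto\partial_1(a)\partial_2(b)z$ is a Hochschild cocycle. In the corresponding extension, lifts of $a$ and $b$ have commutator $(\partial_1(a)\partial_2(b)-\partial_1(b)\partial_2(a))z$. This is nonzero for suitable $a$ and $b$.
\end{proof}

\begin{thm}\label{compare-thm}
(i) The restriction of $L_\Phi$ to $\UU$ is $Rf_*(F^2\ot\om)$, and there is an exact sequence
$$\pi_2\OO_{\bU}\to f_*(\Omega^2\ot\om)\to\pi_1\OO_{\bM}\to\pi_1\OO_{\bU}\to 0,$$
in which the tensor product is underived. The middle map is an isomorphism on the locus of local complete intersection curves.

\noindent
(ii) Conditions (a)--(d) of Theorem B are equivalent.
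\end{thm}

\begin{proof}
(i) The formula follows from Proposition \ref{cot-prop} and \eqref{HKR-eq}. The support of $F^2$ is finite over the base. Hence $L_\Phi$ is $2$-connective, with $\pi_2L_\Phi=f_*(\Omega^2\ot\om)$.

Recall the Hurewicz theorem for the cotangent complex \cite[Sec.~25.3.6]{SAG}. If a map of rings is an isomorphism on $\pi_0$, then its cofiber is $j$-connective if and only if its cotangent complex is, and in this case their groups $\pi_j$ agree. So the cofiber of $\OO_\bM\to\OO_\bU$ is $2$-connective, and its $\pi_2$ is $f_*(\Omega^2\ot\om)$. This gives the exact sequence.

If $C$ is a local complete intersection then $\mathcal Ext^j(L^{\com},\OO_C)=0$ for $j\ge2$. By \eqref{local-eq}, $\bU$ is smooth over $\Z$ near such a curve, so its structure sheaf is discrete there.

\smallskip
(ii) On the open locus of smooth curves $L_\Phi=0$. There $\Phi$ is an equivalence by the Hurewicz theorem, and $\bM$ is smooth over $\Z$. So (a) implies (b), (c) and (d). Suppose now that $C$ is singular. Then (b) fails by Lemma \ref{noncomm-lem}.

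Assume that (c) holds. Then the cofiber of $\OO_\bM\to\OO_{\UU}$ is $3$-connective near $x$, and so is the cotangent complex of the inclusion $\UU\to\bM$. Hence $H^1(T_x\UU)\to H^1(T_x\bM)$ is surjective. But this inclusion factors through $\bU$, which contradicts Lemma \ref{noncomm-lem}.

Assume that (d) holds. Then \eqref{local-eq} gives $HH^j(B,B)=0$ for all large $j$, where $B=\OO_C(U)$. By \cite{AI}, a finitely generated commutative algebra over a field with this property is smooth. This is a contradiction.
\end{proof}

\subsection{Local rings and the case of a node}\label{local-sec}

Let $k$ be an algebraically closed field of characteristic zero. We use the equivalence between formal moduli problems over $k$ and dg Lie algebras (\cite{Pr}, \cite[Ch.~13]{SAG}), under which the tangent complex is $\fg[1]$.

Let $\fg$ be a dg Lie algebra such that $H^i(\fg)$ is finite-dimensional for $i\ge1$. In a minimal $L_\infty$-model of $\fg$, any bracket of elements of degree $\ge1$ has degree $\ge2$. So $H^{\ge1}(\fg)$ is an $L_\infty$-subalgebra, and for degree reasons it is preserved by $L_\infty$-morphisms. We denote its completed Chevalley--Eilenberg algebra by $\Kur(\fg)$. If $\fg$ corresponds to the completion of a locally Noetherian derived $k$-scheme at a $k$-point, then $H^{\le0}(\fg)=0$ and $\Kur(\fg)$ is the complete local ring.

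\begin{lem}\label{Kur-lem}
Suppose that $\fg\to\fg'$ is surjective on $H^1$ and bijective on $H^i$ for $i\ge2$. Then $\Kur(\fg)\simeq\Kur(\fg')[[s_1,\ldots,s_d]]$, where the $s_j$ have degree zero and $d$ is the dimension of the kernel on $H^1$.
\end{lem}

\begin{proof}
Let $N\subset H^1(\fg)$ be the kernel, viewed as an abelian Lie algebra in degree $1$. A linear projection $H^1(\fg)\to N$ defines an $L_\infty$-morphism $H^{\ge1}(\fg)\to N$, because all brackets have degree $\ge2$. The resulting morphism $H^{\ge1}(\fg)\to H^{\ge1}(\fg')\times N$ has invertible linear part, so it is an isomorphism.
\end{proof}

For a $k$-algebra $B$, let $\Def(B)$ be the formal moduli problem of its associative deformations. By Hinich's theorem \cite{Hi}, it corresponds to the dg Lie algebra $\fg_B=\Der(\widetilde B)$ of derivations of a cofibrant associative resolution $\widetilde B$. Suppose that $\Spec B$ is an \'etale neighborhood of a point $q$ of a reduced curve, and that it has no singular points other than the chosen point over $q$. Then we set $\Lambda_q=\Kur(\fg_B)$.

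This does not depend on the neighborhood. Indeed, let $B\to B'$ be an \'etale map of such neighborhoods. Then $L^{\as}_{B'}=L^{\as}_B\ot_BB'$, so derivations from $B'$ to $B'$ are the same as derivations from $B$ to $B'$. Hence the forgetful map from deformations of the homomorphism $B\to B'$ to $\Def(B)$ is an equivalence. We get a morphism $\fg_B\to\fg_{B'}$. On $H^i$ for $i\ge1$ it is the map $HH^{i+1}(B)\to HH^{i+1}(B)\ot_BB'$, which is bijective because these modules are supported at $q$. So Lemma \ref{Kur-lem} applies with $d=0$.

\begin{prop}\label{node-prop}
Let $B=k[x,y]/(xy)$. Let $\mathfrak n$ be the graded Lie algebra with zero differential, with basis $u_j$, $\theta_j$ $(j\ge1)$ of degrees $2j-1$ and $2j$, and with brackets
$$[\theta_i,\theta_j]=(j-i)\theta_{i+j},\qquad[\theta_i,u_j]=j\,u_{i+j},\qquad[u_i,u_j]=0.$$
Then there is a homomorphism $\mathfrak n\to\fg_B$ which is an isomorphism on $H^{\ge1}$.
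\end{prop}

\begin{proof}
The algebra $B=k\langle x,y\rangle/(xy,yx)$ is quadratic monomial, hence Koszul. Its dual is
$$B^!=k\langle\xi,\eta\rangle/(\xi^2,\eta^2),\qquad\deg\xi=\deg\eta=1.$$
Let $J\subset B^!$ be the augmentation ideal, and let $V$ be the graded dual of $J[1]$. We take for $\widetilde B$ the cobar resolution, that is, the tensor algebra on $V$ with the differential dual to the product of $J$. Transposition, with the usual sign, embeds the Hochschild complex $\bigoplus_{s\ge0}\Hom(J[1]^{\ot s},J[1])$ into $\fg_B=\Hom(V,\widetilde B)$ as a dg Lie subalgebra. Central elements of $J$ and derivations of $J$ are cocycles in it.

The element $u=\xi\eta+\eta\xi$ is central. Put $u_j=u^j$, and let $\theta_j$ be the derivation given by
$$\theta_j(\xi)=u^j\xi,\qquad\theta_j(\eta)=0.$$
It respects the relations, and $\theta_j(u)=u^{j+1}$. This gives the stated brackets, and hence a homomorphism $\mathfrak n\to\fg_B$.

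The map $\widetilde B\to B$ induces a quasi-isomorphism from $\fg_B$ to the Koszul complex $\Hom(V,B)=B\ot J[1]$. Up to a sign, the differential $\delta$ of this complex is the graded commutator with $x\xi+y\eta$. For $j\ge0$, the space $J^{2j+1}$ has basis $u^j\xi$, $u^j\eta$, and $J^{2j+2}$ has basis $u^j\xi\eta$, $u^j\eta\xi$. For $a,b\in B$ we have
\begin{align*}
\delta\bigl(u^j(a\xi+b\eta)\bigr)&=(ay+bx)\,u^{j+1},\\
\delta\bigl(u^j(a\xi\eta+b\eta\xi)\bigr)&=(a-b)\,u^{j+1}(y\eta-x\xi).
\end{align*}
Let $j\ge1$. The cocycles in $B\ot J^{2j}$ form the module $Bu^j$, and the coboundaries form $(x,y)u^j$. The cocycles in $B\ot J^{2j+1}$ are the elements $u^j(a\xi+b\eta)$ with $a\in xk[x]$ and $b\in yk[y]$. The coboundaries are the $B$-multiples of $u^j(y\eta-x\xi)$. So the cohomology in these two degrees is one-dimensional, with generators $u^j$ and $xu^j\xi$. Up to signs, these are the images of $u_j$ and $\theta_j$.
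\end{proof}

\begin{thm}\label{local-thm}
Let $\Lambda$ be the complete local ring of a smooth chart of $\bM\ot k$ at a $k$-point over $x=(C,p_\bullet,v_\bullet)$. Then for some $d$,
$$\Lambda\simeq\Bigl(\wh{\bigotimes}_{q\in\operatorname{Sing}C}\Lambda_q\Bigr)[[s_1,\ldots,s_d]].$$
If $q$ is a node, then $\Lambda_q$ is the dg algebra given in Theorem C(ii), and $\pi_j\Lambda\ne0$ for $j=3r^2-2r$ and $j=3r^2$, $r\ge1$.
\end{thm}

\begin{proof}
Let $\fg_x$ and $\fg$ be the dg Lie algebras of the completions of $\bM\ot k$ and of the chart. Since the chart is smooth, the map $\fg\to\fg_x$ satisfies the assumptions of Lemma \ref{Kur-lem}. For each singular point $q$, choose an affine open neighborhood $V_q=\Spec B_q$ containing no other singular point. By Theorem \ref{main-thm}, a deformation of $x$ is an associative curve. Sending it to the algebras $\OO(V_q)$, we get a morphism $\fg_x\to\prod_q\fg_{B_q}$. On $H^{\ge 1}$ this is the map \eqref{local-eq}, so Lemma \ref{Kur-lem} applies to it as well. This proves the first assertion.

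For a node, Proposition \ref{node-prop} gives $\Lambda_q=\Kur(\mathfrak n)$. Let $w_j$ and $c_j$ be the coordinates dual to $u_j$ and $\theta_j$, with the sign of the $c_j$ chosen suitably. Then the Chevalley--Eilenberg differential is the one in Theorem C(ii).

The subalgebra generated by the $c_j$ is a retract of $\Lambda_q$, via $w_j\mapsto0$, and $\Lambda_q$ is a retract of $\Lambda$. Up to regrading, this subalgebra is the cochain complex of the Lie algebra $L_1$ of vector fields with basis $z^{j+1}\partial_z$, $j\ge1$. Give $c_j$ the weight $j$. Then an $r$-cochain of weight $m$ has homological degree $2m-r$ in $\Lambda_q$. By Goncharova's theorem \cite{Go}, for $r\ge1$ the space $H^r(L_1)$ is two-dimensional, with weights $(3r^2\pm r)/2$. These classes have homological degrees $3r^2$ and $3r^2-2r$.
\end{proof}

\begin{rem}
The sheaves $\pi_j\OO_\bM$ are coherent, so the nonvanishing in Theorem \ref{local-thm} also holds at every specialization of a curve with a node. For an arbitrary singular curve, Theorem \ref{compare-thm} gives $\pi_1\ne0$. We do not know whether infinitely many homotopy groups are nonzero in that generality.
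\end{rem}

\end{document}
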